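# Exact Stability Margins by PID Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest gain and phase margins that PID control can provide for a second-order plant with unstable poles and one nonminimum-phase zero. They are exactly half of the margins available to general linear time-invariant (LTI) controllers, with gain measured in decibels. This proves, with equality, a conjecture of Mao, Xu, Chen, Chen and Georgiou, and it corrects their formulas for these plants. The same law holds in every order when the corresponding number of derivative terms is allowed. We then find the gain margin under a prescribed velocity constant, for third-order plants, and with a derivative filter. A fast filter lowers the gain margin, while a suitably slow one can raise it well above that of ideal PID control.

## I. Introduction

An unstable plant with a nonminimum-phase zero tolerates only limited changes of gain and phase, whichever LTI controller is used. The optimal limits $k_M$ and $\theta_M$ are known from the work of Tannenbaum and Khargonekar [3]–[5]. It is natural to ask how much is lost when the controller must be of PID type.

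Mao, Xu, Chen, Chen and Georgiou [1] studied this question for first- and second-order plants. For first-order nonminimum-phase plants they found that exactly half of each margin remains. For second-order plants they gave piecewise formulas, with the phase margin determined by cubic equations. From these they deduced $k_M\le (k_M^{PID})^2$, and they conjectured $\theta_M\le 2\theta_M^{PID}$. They also asked about the effects of a derivative filter and of tracking requirements. Mao, Xu, Chen and Georgiou [2] treat filters and performance constraints for first-order plants. Özbay and Gündeş [10] optimize a gain interval by PD control for delay plants with one unstable pole.

Our results, collected in Table I, are the following.

i) For second-order plants, $k_M^{PID}=\sqrt{k_M}$ and $\theta_M^{PID}=\theta_M/2$. One explicit PD controller is optimal for both margins. The second-order formulas in [1] are not correct as stated.

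ii) The same law holds in every order, together with an exact tradeoff between gain and phase.

iii) A prescribed velocity constant reduces the gain margin by an explicit amount. The formula is exact in every order up to an explicit threshold, and over the whole feasible range for second-order plants.

iv) The PID gain margin has a closed form for third-order plants with one nonminimum-phase zero. This gives the gain margin of filtered PID control for second-order plants, and the best filter.

Statements i) and ii) rest on a criterion that is known in another setting. A bilinear map sending the zero to infinity turns the problem into one of discrete-time state feedback. Theorem 3.1 then becomes, up to a rescaling, the condition found by You and Xie [7] for consensus of single-input agents; see also Fu and Xie [8]. Our contribution there is the identification with the PID problem, its consequences, and a direct polynomial proof. Statements iii) and iv) need different arguments and are, to our knowledge, new. The benefit of a filter has a qualitative parallel in the consensus results of Gu, Marinovici and Lewis [9].

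Section II formulates the problem. Section III proves the factor-of-two law, Section IV treats tracking, and Section V treats third-order plants and filters. The longer proofs are in the appendices. All comments on [1] refer to its arXiv version.

## II. Problem Formulation

Except in Theorem 5.1, the plant is the real rational function

$$P(s)=\frac{s-z}{D(s)},\qquad D(s)=\prod_{i=1}^n(s-p_i),\qquad z>0,\quad \operatorname{Re}p_i>0,\quad p_i\ne z. \tag{1}$$

Put

$$\rho=\left|\frac{D(z)}{D(-z)}\right|=\prod_{i=1}^n\left|\frac{p_i-z}{p_i+z}\right|\in(0,1).$$

A real controller $K=Y/X$ *stabilizes* $\alpha P$, where $\alpha\in\mathbb C$, if

$$Q_\alpha(s)=X(s)D(s)+\alpha(s-z)Y(s)$$

has the same degree as $XD$ and is Hurwitz. For a class $\mathcal K$ of controllers, define

$$k_M^{\mathcal K}=\sup\{\mu:\text{ some }K\in\mathcal K\text{ stabilizes }\alpha P\text{ for all }\alpha\in[1,\mu]\},$$

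$$\theta_M^{\mathcal K}=\sup\{\nu:\text{ some }K\in\mathcal K\text{ stabilizes }e^{j\theta}P\text{ for all }|\theta|\le\nu\}.$$

We drop the superscript for the class of all LTI controllers. The optimal $\mathcal H_\infty$ norm of the complementary sensitivity for (1) is $1/\rho$ [4], [6]. The classical solution [3], [4], [5, Ch. 11] therefore takes the following form.

*Proposition 2.1:* For the plant (1),

$$k_M=\left(\frac{1+\rho}{1-\rho}\right)^2,\qquad \theta_M=2\sin^{-1}\rho .$$

Let $X$ be a real monic polynomial whose roots, if any, lie on the imaginary axis. Define

$$\mathcal K_X=\{Y/X:\ Y\text{ real},\ \deg Y\le n+\deg X-1\}.$$

The degree bound says that $PK$ is proper. For $n=2$, $\mathcal K_1$ is the class of PD controllers, and $\mathcal K_s$ is the class of PID controllers $k_p+k_i/s+k_ds$. Other choices of $X$ add integrators or resonant terms. A PID controller with $k_i=0$ is always treated as a PD controller, and the PID margins allow both cases.

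**Table I. Maximal margins.**

| Plant | Controller | Gain margin | Phase margin |
|---|---|---|---|
| (1), any order | $\mathcal K_X$ | $\sqrt{k_M}$ | $\theta_M/2$ |
| (1), $n\ge2$ | $\mathcal K_s$, prescribed velocity constant | Theorem 4.1 | at most $\theta_M/2$ |
| Third order | PID | Theorem 5.1 | not determined |
| (1), $n=2$, $D(z)>0$ | PID with filter $1/(Ts+1)$ | Theorem 5.2 | tends to $\theta_M/2$ as $T\to0$ |

## III. The Factor-of-Two Law

### A. Systems of Arbitrary Order

For $0<r\le1$ let $\Omega_r=\{s:|s+z|<r|s-z|\}$. Thus $\Omega_1$ is the open left half-plane, and $\Omega_r$ is a disc inside it when $r<1$.

*Theorem 3.1:* Let $P$ be given by (1), let $m=n+\deg X$, and let $\mathcal A\subset\mathbb C$ be compact and nonempty. The following are equivalent.

(i) For some $K\in\mathcal K_X$ and every $\alpha\in\mathcal A$, the polynomial $Q_\alpha$ has $m$ roots in $\Omega_r$.

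(ii) For some real $c$,

$$|1-c\alpha|<\rho\,r^m\qquad\text{for all }\alpha\in\mathcal A. \tag{2}$$

*Proof:* See Appendix B. ∎

*Corollary 3.1:* Let $\mu\ge1$ and $0\le\nu<\pi/2$. A single $K\in\mathcal K_X$ can stabilize $\gamma e^{j\theta}P$ for all $\gamma\in[1,\mu]$ and $|\theta|\le\nu$ if and only if

$$\frac{2\sqrt\mu}{1+\mu}\cos\nu>\sqrt{1-\rho^2}. \tag{3}$$

In particular, for every $n$ and $X$,

$$k_M^{\mathcal K_X}=\frac{1+\rho}{1-\rho}=\sqrt{k_M},\qquad \theta_M^{\mathcal K_X}=\sin^{-1}\rho=\frac{\theta_M}{2}. \tag{4}$$

*Proof:* Take $r=1$. Since $1\in\mathcal A$, condition (2) forces $c>0$. It then says that $x^2-2x\cos\nu+1-\rho^2<0$ on $[c,c\mu]$. Such a $c$ exists exactly when this quadratic has two positive roots whose ratio exceeds $\mu$. The roots have sum $2\cos\nu$ and product $1-\rho^2$, which gives (3). Setting $\nu=0$ and $\mu=1$ in turn gives (4). ∎

To confine the closed-loop poles to $\Omega_r$, replace $\rho$ by $\rho r^m$ in (3).

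### B. Second-Order Systems

*Corollary 3.2:* Let $n=2$, with real or complex poles, and put $\beta=(z^2+p_1p_2)/(z(p_1+p_2))$. Then

$$k_M^{PID}=k_M^{PD}=\max\{\beta,\beta^{-1}\},\qquad
\theta_M^{PID}=\theta_M^{PD}=\sin^{-1}\frac{|(p_1-z)(p_2-z)|}{(p_1+z)(p_2+z)} .$$

The controller

$$K_*(s)=\beta^{-1/2}\left(\frac{p_1p_2}{z}-s\right)$$

stabilizes $\alpha P$ precisely when $\alpha$ lies in the open disc having $\beta^{-1/2}$ and $\beta^{1/2}$ as ends of a diameter. It therefore attains the phase margin and, with the nominal gain at the logarithmic center, the gain margin.

*Proof:* Since $\rho=|\beta-1|/(\beta+1)$, the formulas follow from (4). With $K_*$,

$$Q_\alpha=(1-\alpha\beta^{-1/2})(s^2+p_1p_2)+(p_1+p_2)(\alpha\beta^{1/2}-1)s .$$

The real part of $s+p_1p_2/s$ has the sign of $\operatorname{Re}s$. Hence stability is equivalent to

$$\operatorname{Re}\big[(\alpha\beta^{1/2}-1)(1-\bar\alpha\beta^{-1/2})\big]>0,$$

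which describes the stated disc. For $\alpha=e^{j\theta}$ this reads $\cos\theta>2\sqrt\beta/(1+\beta)=\sqrt{1-\rho^2}$. ∎

*Remark 3.1:* Corollary 3.2 proves the conjecture in [1, Remark 4.2], but it disagrees with [1, Theorems 4.2 and 4.3]. The disagreement can be checked by hand.

Take $z=1$, $p_1=2$, $p_2=6$. The gain margin stated in [1] is $12/7$, whereas ours is $13/8$. Positivity of the coefficients of $Q_\alpha$ requires, for PD and PID alike,

$$\alpha k_d>-1,\qquad \alpha(k_p-k_d)>8,\qquad \alpha k_p<12 .$$

Using the middle inequality at $\alpha=1$ and the others at $\alpha=\mu$ gives $8\mu<13$. The gains $k_p=7$, $k_d=-7/12$ proposed in [1, Appendix C] violate the middle inequality at $\alpha=1$.

For the same plant, the phase formula of [1] gives at least $\cos^{-1}(142/147)\approx15.0^\circ$, the value of its objective at $k_p=8$. The true margin is $\sin^{-1}(5/21)\approx13.8^\circ$. The optimizer in [1] has $k_d=-1$, so the loop gain equals $-1$ at infinite frequency, and that crossover is not taken into account.

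*Remark 3.2:* The further conjecture $\theta_M^{PID}<2\theta_M^{PI}$ of [1, Remark 5.1] is false. For a PI controller, nominal stability requires $0<k_p<p_1p_2/z$. The sum of the roots of $Q_{e^{j\theta}}$ shows that $k_p\cos\theta>p_1+p_2$ is also necessary. Hence

$$\cos\theta_M^{PI}\ge \frac{z(p_1+p_2)}{p_1p_2}.$$

As $p_1=p_2\downarrow2z$, we obtain $\theta_M^{PI}\to0$, while $\theta_M^{PID}\to\sin^{-1}(1/9)$.

## IV. Integral Control and Tracking

By (4), requiring an integrator does not change the supremal margins. A cost appears once the integral action must have a given size. For $K\in\mathcal K_s$, let

$$K_v=\Big|\lim_{s\to0}sP(s)K(s)\Big|$$

be the velocity constant. The steady-state error for a unit ramp has magnitude $1/K_v$. For $w>0$, let $k(w)$ be the maximal gain margin over all $K\in\mathcal K_s$ with $K_v\ge wz$.

Split $\prod_i(s+p_i)=E(s)+O(s)$ into its even and odd parts, and put

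$$\xi=\frac{O(z)}{E(z)},\qquad \epsilon=\frac{E(0)}{E(z)},\qquad \delta=|1-\xi| .$$

Then $\sqrt{k_M}=\max\{\xi,\xi^{-1}\}$, and $0<\epsilon<1$ for $n\ge2$.

*Theorem 4.1:* Let $P$ be given by (1) with $n\ge2$.

(i) For every such $n$,

$$k(w)=\begin{cases}\dfrac{1}{\xi+w}, & \text{if }\xi<1\text{ and }w\le\epsilon\delta,\\[3mm] \dfrac{\xi}{1+w}, & \text{if }\xi>1\text{ and }\dfrac{\xi w}{1+w}\le\epsilon\delta .\end{cases}$$

(ii) For $n=2$, a stabilizing PID controller with $K_v\ge wz$ exists if and only if $w<\delta/\epsilon$. If such a $w$ is not covered by (i), then $k(w)$ is the unique $\mu>1$ satisfying

$$\sqrt{(1-\epsilon)x}+\sqrt{\epsilon\sigma}=\sqrt\delta,$$

where

$$(x,\sigma)=\begin{cases}(1-\mu^{-1},\,w),&\xi<1,\\ (\mu-1,\,\mu w),&\xi>1.\end{cases} \tag{5}$$

*Proof:* See Appendix C. ∎

For the plant of Remark 3.1, this gives $1/k(w)=8/13+w$ when $w\le60/169$. No stabilizing PID controller has $K_v\ge5/12$.

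## V. Third-Order Systems and Filtered PID Control

### A. Third-Order Systems

In this subsection $D$ is a real monic cubic with $D(0)\neq0$, $D(z)\ne0$, and at least one root in the open right half-plane. Its other roots may be stable. Write

$$z^{-3}D(zs)=s^3+c_2s^2+c_1s+c_0,\qquad S=c_0+c_1+c_2 .$$

*Theorem 5.1:* The plant $(s-z)/D(s)$ is PID stabilizable if and only if $S>0$. In that case put $h=\sqrt{1+S}-1$. At most one $i\in\{1,2\}$ satisfies $hc_i/c_0>1$. Define

$$\kappa=\begin{cases}\dfrac{c_i(c_i+c_0)}{c_0-c_1c_2}, & \text{if }hc_i/c_0>1,\\[3mm] \dfrac{c_0}{c_0-h^2}, & \text{if there is no such }i.\end{cases}$$

Then $0<\kappa<\infty$ and $k_M^{PID}=k_M^{PD}=\max\{\kappa,\kappa^{-1}\}$.

*Proof:* See Appendix D. ∎

### B. Filtered PID Control

We return to (1) with $n=2$. For fixed $T>0$, let $k_M^T$ be the maximal gain margin of the controllers

$$K(s)=\frac{k_p+k_i/s+k_ds}{Ts+1}.$$

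Filtering only the derivative term gives the same class. Put

$$a=\frac{p_1+p_2}{z},\qquad b=\frac{p_1p_2}{z^2},\qquad d=1-a+b,\qquad f=\frac1{Tz}.$$

*Theorem 5.2:* A stabilizing filtered PID controller exists if and only if $(1+f)d>1$. For $d>0$, the following statements hold.

(i) If $(1+f)d>1$ and $h=\sqrt{(1+f)d}-1$, then

$$k_M^T=\begin{cases}
g_2:=\dfrac{(f-a)(f-a+bf)}{a(f^2-af+b)}, & \text{if }h(f-a)>bf,\\[3mm]
g_1:=\dfrac{(b-af)(b-af+bf)}{a(f^2-af+b)}, & \text{if }h(b-af)>bf,\\[3mm]
g_0:=\dfrac{bf}{bf-h^2}, & \text{otherwise.}\end{cases}$$

(ii) As $T\to0$, $k_M^T=\sqrt{k_M}-Tz+O(T^2)$.

(iii) If $d\le1$, then $\sup_T k_M^T=\sqrt{k_M}$. If $d>1$, then

$$\sup_{T>0}k_M^T=\max\left\{\sqrt{k_M},\ \frac{b^2}{a\,(a-2+2\sqrt d)}\right\}.$$

The second entry is the value of $k_M^T$ at $Tz=a/b+1/(\sqrt d-1)$.

*Proof:* See Appendix E. ∎

*Example 5.1:* Let $z=1$ and $p_1=p_2=10$. Ideal PID control has maximal gain margin $5.05$, and general LTI control has $25.5$. With $T=0.325$, filtered PID control has $125/9\approx13.9$.

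More generally, fix the poles and let $z\to0$. Then (iii) gives

$$\frac{\sup_Tk_M^T}{k_M}\longrightarrow\frac{p_1+p_2}{p_1+p_2+2\sqrt{p_1p_2}} .$$

For real poles this limit is at least $1/2$. The best filtered controller then loses at most about 6 dB asymptotically, whereas ideal PID control loses half of an unbounded number of decibels.

The last theorem shows when the ideal margins (4) can be approached by proper controllers with fast filters.

*Theorem 5.3:* Let $P$ be given by (1) with $n\ge2$, and consider the controllers $K(s)/(Ts+1)^{n-1}$ with $K\in\mathcal K_X$. If $D(z)<0$, none of them stabilizes $P$ for any $T>0$. If $D(z)>0$, their maximal gain and phase margins tend to $\sqrt{k_M}$ and $\theta_M/2$ as $T\to0$.

*Proof:* See Appendix F. ∎

## VI. Conclusion

For plants with only unstable poles and one nonminimum-phase zero, ideal PID control and its higher-order analogues retain exactly half of each classical margin. For second-order plants, we have also determined how the gain margin depends on the velocity constant and on the derivative filter.

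We have not determined the exact phase margin for a fixed filter, for a fixed velocity constant, or for third-order plants under PID control. The gain margin beyond the threshold in Theorem 4.1 also remains open for $n\ge3$.

## Appendix A. Mathematical Preliminaries

We use two classical facts [11, Ch. XV].

*Lemma A.1 (Routh–Hurwitz):* The coefficients of a real Hurwitz polynomial $\sum q_is^i$ are nonzero and have one sign. A cubic with positive coefficients is Hurwitz if and only if $q_1q_2>q_0q_3$. A real monic Hurwitz quartic satisfies $q_3q_2>q_1$.

*Lemma A.2 (Hermite–Biehler):* Let $A$ be a nonconstant real Hurwitz polynomial, with even part $A_e$ and odd part $A_o$. These parts are coprime, and each of $A_e/A_o$ and $A_o/A_e$ has the form

$$\frac{r_0}{s}+r_\infty s+\sum_k\frac{r_ks}{s^2+\omega_k^2},\qquad r_0,\ r_\infty,\ r_k\ge0,\quad \omega_k>0 .$$

Both ratios therefore have nonnegative real part in the closed right half-plane, away from their poles. Keeping only the first term of $A_e/A_o$ at $s=1$ gives

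$$\frac{A_e(1)}{A_o(1)}\ge\frac{A(0)}{A'(0)}. \tag{A.1}$$

## Appendix B. Proof of Theorem 3.1

Write $\Pi=XD$ and $N=(s-z)Y$, so that $Q_\alpha=\Pi+\alpha N$. The admissible $N$ are the real polynomials of degree at most $m$ that vanish at $z$. Since $|X(z)|=|X(-z)|$, we have $|\Pi(z)/\Pi(-z)|=\rho$.

**Step 1: Necessity.** Put $c=-N(-z)/\Pi(-z)$, which is real. Then $Q_\alpha(z)=\Pi(z)$ and $Q_\alpha(-z)=\Pi(-z)(1-c\alpha)$. If the roots $s_1,\dots,s_m$ of $Q_\alpha$ lie in $\Omega_r$, then

$$\frac{|1-c\alpha|}{\rho}=\left|\frac{Q_\alpha(-z)}{Q_\alpha(z)}\right|=\prod_{i=1}^m\left|\frac{s_i+z}{s_i-z}\right|<r^m .$$

**Step 2: A change of variable.** Assume (2). By compactness, $|1-c\alpha|<\rho t^m$ on $\mathcal A$ for all $t<r$ sufficiently close to $r$. Fix such a $t$. For $\deg F\le m$, put

$$\hat F(\zeta)=\frac{(1+t\zeta)^m}{t^m\,\Pi(z)}\,F\!\left(z\,\frac{t\zeta-1}{t\zeta+1}\right).$$

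This is a linear bijection of the polynomials of degree at most $m$, and it preserves real coefficients. It has three further properties:

- The coefficient of $\zeta^m$ in $\hat F$ is $F(z)/\Pi(z)$.
- $\deg F=m$ if and only if $\hat F(-1/t)\ne0$.
- A root $s\neq z$ of $F$ corresponds to the root $\zeta=(z+s)/(t(z-s))$ of $\hat F$.

Thus $\hat\Pi$ is monic, its roots satisfy $|\zeta_i|\ge1/t>1$, and $g:=\hat\Pi(0)$ has modulus $1/(\rho t^m)>1$. Let

$$\hat\Pi^\#(\zeta)=\zeta^m\hat\Pi(1/\zeta)=\prod_i(1-\bar\zeta_i\zeta).$$

Since $|1-\bar\zeta_i\zeta|^2-|\zeta-\zeta_i|^2=(1-|\zeta|^2)(1-|\zeta_i|^2)$, we have

$$|\hat\Pi(\zeta)|\le|\hat\Pi^\#(\zeta)|\ne0\qquad\text{for }|\zeta|\ge1. \tag{B.1}$$

**Step 3: The controller.** Define $N$ by

$$\hat N=\frac{cg}{g^2-1}\big(\hat\Pi^\#-g\hat\Pi\big). \tag{B.2}$$

The coefficient of $\zeta^m$ vanishes, so $N(z)=0$ and $N$ is admissible. For $\alpha\in\mathcal A$ put $e=g(1-c\alpha)$, so that $|e|<1$. Then

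$$(g^2-1)\hat Q_\alpha=(g-e)\hat\Pi^\#+(ge-1)\hat\Pi,$$

$$|g-e|^2-|ge-1|^2=(g^2-1)(1-|e|^2)>0 .$$

By (B.1), the monic polynomial $\hat Q_\alpha$ has no root in $|\zeta|\ge1$. Hence $Q_\alpha$ has degree $m$, and its roots lie in $\Omega_t\subset\Omega_r$. ∎

## Appendix C. Proof of Theorem 4.1

Rescale $s$ so that $z=1$, and divide all polynomials by a constant so that

$$\Pi=s(E-O),\qquad E(1)=1,\qquad O(1)=\xi,\qquad E(0)=\epsilon .$$

Then $Q_\alpha=\Pi+\alpha N$, where $N$ is any real polynomial with $\deg N\le n+1$ and $N(1)=0$. The tracking constraint becomes $|N(0)|\ge\epsilon w$. Throughout, $(x,\sigma)$ is the function of $\mu$ given by (5).

**Step 1: An upper bound.** Suppose the controller stabilizes $\alpha P$ for $\alpha\in[1,\mu]$, with $\mu>1$. Put

$$(A,B)=\begin{cases}(Q_1,\ Q_\mu/\mu),&\xi<1,\\ (-Q_\mu,\ -\mu Q_1),&\xi>1.\end{cases} \tag{C.1}$$

Since $Q_\alpha(1)=1-\xi$, both $A$ and $B$ are Hurwitz with positive coefficients. In both cases

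$$A=x\Pi+B,\qquad A(1)=\delta,\qquad A(0)\ge\epsilon\sigma .$$

Let $y=B'(0)>0$. Taking odd parts gives $A_o=xsE+B_o$. Hence $A'(0)=\epsilon x+y$ and $A_o(1)\ge x+y$. By (A.1),

$$\delta=A_o(1)\left(1+\frac{A_e(1)}{A_o(1)}\right)\ge(x+y)\left(1+\frac{\epsilon\sigma}{\epsilon x+y}\right).$$

With $u=\epsilon x+y$, the right side equals

$$(1-\epsilon)x+\epsilon\sigma+u+\frac{\epsilon(1-\epsilon)x\sigma}{u} .$$

Its minimum over $u\ge\epsilon x$ is

$$\Phi(x,\sigma)=\begin{cases}x+\sigma,&\text{if }(1-\epsilon)\sigma\le\epsilon x,\\ \big(\sqrt{(1-\epsilon)x}+\sqrt{\epsilon\sigma}\big)^2,&\text{otherwise.}\end{cases}$$

On the first branch the minimum occurs at $y=0$. We have shown that $\Phi(x,\sigma)\le\delta$.

The function $\Phi(x,\sigma)$ is continuous and strictly increasing in $\mu$. It equals $\epsilon w$ at $\mu=1$ and exceeds $\delta$ for large $\mu$. For $w<\delta/\epsilon$, the equation $\Phi=\delta$ therefore has a unique root $\mu_*>1$, and $k(w)\le\mu_*$. For $w\ge\delta/\epsilon$, stabilization is impossible, since it requires $\epsilon w\le|Q_1(0)|<|Q_1(1)|=\delta$.

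When $x+\sigma=\delta$, the condition for the first branch is equivalent to $\sigma\le\epsilon\delta$. Solving $x+\sigma=\delta$ for $\mu$ shows that $\mu_*$ lies on this branch exactly in the ranges listed in (i), and that it has the values stated there. Otherwise $\mu_*$ solves the equation in (ii).

**Step 2: Attainment.** Take $\mu=\mu_*$. Let $y\ge0$ be the minimizer above, and put $u=\epsilon x+y$ and $c=\epsilon\sigma/u$. Define

$$F=xE+y,\qquad A=(s+c)F,\qquad B=A-x\Pi=cF+ys+xsO .$$

Then $A(1)=\delta$ and $A(0)=\epsilon\sigma$. Set $N=A-\Pi$ if $\xi<1$, and $N=-(A+\Pi)/\mu$ if $\xi>1$. This $N$ is admissible, $|N(0)|=\epsilon w$, and (C.1) holds. Thus, for $1<\alpha<\mu$, $Q_\alpha$ is a nonzero multiple of $tA+B$ for some $t>0$. This polynomial has degree $n+1$. We show that it is Hurwitz.

In case (i) we have $y=0$, and

$$\frac{tA+B}{xsE}=t+\frac{(t+1)c}{s}+\frac OE .$$

By Lemma A.2, this has positive real part at every point of the closed right half-plane where $sE\ne0$. At a root of $E$, we have $tA+B=xsO\ne0$. At $s=0$, we have $tA+B=(t+1)cx\epsilon\ne0$. Hence $tA+B$ is Hurwitz.

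In case (ii) we have $O=\xi s$ and $F=u+vs^2$, where $v=(1-\epsilon)x>0$. The coefficients of $tA+B$ are

$$q_3=tv,\qquad q_2=(t+1)cv+x\xi,\qquad q_1=tu+y,\qquad q_0=(t+1)cu .$$

They are positive and satisfy $q_1q_2>q_0q_3$, so $tA+B$ is again Hurwitz.

Finally, multiply the controller by $1+\eta$ with $\eta>0$ small. The result satisfies the tracking constraint and stabilizes $\alpha P$ for all $\alpha\in[1,\mu_*/(1+\eta)^2]$. Letting $\eta\to0$ gives $k(w)=\mu_*$. ∎

## Appendix D. Proof of Theorem 5.1

Rescale so that $z=1$.

**Step 1: Reduction to PD control.** For a PID controller, $Q_\alpha=s^4+q_3s^3+q_2s^2+q_1s+q_0$, with

$$q_3=c_2+\alpha k_d,\quad q_2=c_1+\alpha(k_p-k_d),\quad q_1=c_0+\alpha(k_i-k_p),\quad q_0=-\alpha k_i .$$

The PD controller $(k_p-k_i)+k_ds$ has the characteristic polynomial

$$s^3+q_3s^2+(q_2+q_0)s+q_1 .$$

For real $\alpha$, Lemma A.1 shows that this cubic is Hurwitz whenever the quartic is. So integral action cannot increase the gain margin.

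Conversely, suppose a PD controller stabilizes a compact interval of positive gains. Adding a sufficiently small $k_i<0$ moves its three roots slightly and creates one real root near zero. That root is negative because $q_0>0$. Hence the same supremum is obtained with $k_i\ne0$.

**Step 2: The stability region.** For a PD controller, write $Q_\alpha=s^3+q_2s^2+q_1s+q_0$. Then $q_0+q_1+q_2=S$. The point $q=(q_1,q_2)$ equals $C+\alpha W$, where $C=(c_1,c_2)$ and $W=(k_p-k_d,\,k_d)$ is arbitrary. By Lemma A.1, stability means that $q$ lies in

$$\mathcal H=\{q_1>0,\ q_2>0,\ q_1+q_2<S,\ (1+q_1)(1+q_2)>1+S\}.$$

This set is nonempty exactly when $S>0$, which we now assume. It is convex and symmetric in $q_1,q_2$. Its boundary consists of the segment $\Sigma$ from $(S,0)$ to $(0,S)$ and the hyperbolic arc

$$U(\eta)=\left(\eta,\ \frac{S-\eta}{1+\eta}\right),\qquad 0\le\eta\le S .$$

We have $S=h^2+2h$ and $U(h)=(h,h)$. Since $D$ has a root in the open right half-plane, $C\notin\overline{\mathcal H}$.

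Suppose $hc_i/c_0>1$ for both $i$. If $c_0<0$, then $S<0$, a contradiction. If $c_0>0$, then $c_1,c_2>0$, and $C\notin\overline{\mathcal H}$ forces $c_0>c_1c_2$. It follows that $c_1,c_2<h$ and $c_0<h^2$, contradicting $S=h^2+2h$. So at most one index qualifies.

**Step 3: An extremal chord.** We construct $U=U(\eta)$ with $0<\eta<S$, a point $V\in\Sigma$, and a linear functional $\ell$ such that

$$V-C=\kappa(U-C),\qquad \ell(U)=\min_{\overline{\mathcal H}}\ell<\max_{\overline{\mathcal H}}\ell=\ell(V). \tag{D.1}$$

*Case 1: $hc_i/c_0\le1$ for both $i$.* If $0<c_0\le h^2$, then $c_1,c_2\le h$. The identity $S=h^2+2h$ then forces $C=(h,h)$, which is impossible. So $c_0<0$ or $c_0>h^2$, and $\kappa=c_0/(c_0-h^2)>0$.

Take $U=(h,h)$, $V=C+\kappa(U-C)$ and $\ell=q_1+q_2$. Direct calculation gives

$$V_i=\kappa h\left(1-\frac{hc_i}{c_0}\right)\ge0,\qquad V_1+V_2=S .$$

Thus $V\in\Sigma$. On $\overline{\mathcal H}$ we have $2h\le\ell\le S$, the lower bound by the arithmetic–geometric mean inequality. This proves (D.1).

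*Case 2: $hc_i/c_0>1$.* By symmetry take $i=2$. Put $\eta=c_0/c_2\in(0,h)$, $U=U(\eta)$ and $V=(S,0)$. Then

$$U-C=(\eta-c_1)\Big(1,\ -\frac1{1+\eta}\Big),\qquad V-C=(c_0+c_2)\Big(1,\ -\frac1{1+\eta}\Big).$$

Here $\eta\ne c_1$, because $C\ne U$. The ratio of these vectors is $(c_0+c_2)/(\eta-c_1)=\kappa$.

Take $\ell=q_1+tq_2$ with $t=(1+\eta)^2/(1+S)<1$. The level line of $\ell$ through $U$ is tangent to the hyperbola, so $\ell$ is minimal at $U$. Since $t<1$, it is maximal at $V$. This proves (D.1).

**Step 4: The margin.** If $\kappa\le0$, then $C$ would lie on $[U,V]\subset\overline{\mathcal H}$. Hence $\kappa>0$, and $\ell(U-C)$ and $\ell(V-C)$ are nonzero numbers of the same sign, with ratio $\kappa$.

If $C+W$ and $C+\mu W$ belong to $\mathcal H$, then $\ell(W)$ and $\mu\ell(W)$ both lie between these two numbers. Therefore $\mu\le\max\{\kappa,\kappa^{-1}\}$. Conversely, the open segment $(U,V)$ lies in $\mathcal H$. Choosing $C+W$ on it, close to the end nearer to $C$, approaches the bound. ∎

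## Appendix E. Proof of Theorem 5.2

Absorb the filter into the plant and apply Theorem 5.1 with

$$(c_2,c_1,c_0)=(f-a,\ b-af,\ bf),\qquad 1+S=(1+f)d,\qquad c_0-c_1c_2=a(f^2-af+b).$$

This gives the stabilizability condition. Since $c_0>0$, we have $\kappa>1$. In Case 1 of Appendix D, this is because $c_0>h^2$. In Case 2, $\kappa=(S-c_1)/(\eta-c_1)$ is positive, has a positive numerator, and $S>\eta$. This proves (i).

For $d>0$ we have $\sqrt{k_M}=(1+b)/a$. For large $f$, $hc_2>c_0$, and expanding $g_2$ in powers of $1/f$ proves (ii).

To prove (iii), we bound the three branches in turn.

*The branch $g_2$.* Whenever $c_2>0$,

$$g_2<\frac{1+b}{a}\cdot\frac{f(f-a)}{f(f-a)+b}<\sqrt{k_M}.$$

By (ii), this bound is approached as $T\to0$.

*The branch $g_1$.* Whenever $c_1>0$, put $v=b/f-a>0$. Then

$$g_1=\frac ba\cdot\frac{v(v+b)}{v^2+av+b}.$$

If $d\le1$, then $b\le a$ and $g_1<1$. If $d>1$, put $e=\sqrt d-1$. Since $b-a-2e=e^2$,

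$$b(v^2+av+b)-(a+2e)\,v(v+b)=(ev-b)^2 .$$

Hence $g_1\le b^2/(a(a+2e))$, with equality at $v=b/e$, that is, at $Tz=a/b+1/e$. At this point $hc_1/c_0=h/e>1$, so $k_M^T=g_1$.

*The branch $g_0$.* The quantity $g_0$ is an increasing function of $h^2/f$. With $f=\tan^2\phi$,

$$\frac h{\sqrt f}=\frac{\sqrt d-\cos\phi}{\sin\phi},\qquad \frac{\partial}{\partial\phi}\frac h{\sqrt f}=\frac{1-\sqrt d\cos\phi}{\sin^2\phi}.$$

Thus, within this branch, $g_0$ decreases for $f<d-1$ and increases for $f>d-1$.

Starting from any $f$ in the branch, move to the right if $f\ge d-1$ and to the left otherwise. Then $g_0$ does not decrease. We eventually leave the branch, because $hc_2>c_0$ for large $f$, and $hc_1>c_0$ for small $f$ when $d>1$. At the last point before leaving, $hc_i=c_0$ for some $i$, so $c_i>0$. Substitution there gives $g_0=g_i=c_i/(c_i-h)$. The bounds on $g_1$ and $g_2$ therefore also bound $g_0$, which proves (iii). ∎

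## Appendix F. Proof of Theorem 5.3

In the notation of Appendix B, the characteristic polynomial is

$$F_{\alpha,T}=(Ts+1)^{n-1}\Pi+\alpha N .$$

If $D(z)<0$, then $F_{1,T}(z)<0$ while its leading coefficient is positive. It therefore has a real root larger than $z$.

Now let $D(z)>0$. For small $T$, Step 1 of Appendix B gives the necessary condition

$$|1-c\alpha|<\rho_T:=\rho\left(\frac{1+Tz}{1-Tz}\right)^{n-1}<1 .$$

As in Corollary 3.1, the margins are at most $(1+\rho_T)/(1-\rho_T)$ and $\sin^{-1}\rho_T$. These bounds tend to the values in (4).

For the reverse inequalities, let $\mathcal A$ be a compact interval or arc satisfying (2) with $r=1$, and choose $N$ by (B.2). The high-frequency loop gain is

$$L_\infty=\lim_{s\to\infty}\frac{N(s)}{\Pi(s)}=\frac{\hat N(-1/t)}{\hat\Pi(-1/t)} .$$

As $t\uparrow1$, we have $\hat\Pi^\#(-1/t)/\hat\Pi(-1/t)\to(-1)^m$. Also $g\to(-1)^m/\rho$, because $\Pi(z)>0$. Hence $L_\infty\to-c/(1+\rho)$. Since $|c\alpha|<1+\rho$ on $\mathcal A$, we can fix $t$ so that $|\alpha L_\infty|<1$ on $\mathcal A$.

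Let $T\to0$. Uniformly for $\alpha\in\mathcal A$, the following limits hold coefficientwise:

$$F_{\alpha,T}(s)\to Q_\alpha(s),\qquad T^mF_{\alpha,T}(\zeta/T)\to\zeta^m\big((\zeta+1)^{n-1}+\alpha L_\infty\big).$$

By the first limit, $m$ roots approach those of the Hurwitz polynomial $Q_\alpha$. By the second, the other $n-1$ roots have the form $\zeta/T$, with $\zeta$ approaching a compact subset of $\{|\zeta+1|<1\}$. All roots are therefore stable for small $T$. The intervals and arcs may be chosen arbitrarily close to the limits in (4), which completes the proof. ∎
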